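\documentclass[12pt]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CI}{C^{\infty}}
\newcommand{\Up}{\Upsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Fractional Laplacians and Exact Conformal Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

This article determines, in every dimension $n\geq 3$, the orders for
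which the conformally covariant fractional Laplacian of the round sphere
can be extended naturally and differentiably to nearby metrics. The
problem is to attach to a metric $g$ an operator $P_g$ of order
$2\gamma>0$ so that
\begin{equation}\label{cov}
P_{e^{2\Up}g}=e^{-(n/2+\gamma)\Up}\,P_g\,e^{(n/2-\gamma)\Up}
\end{equation}
for all smooth functions $\Up$. We show that if the full symbol of $P_g$
is to be locally determined by $g$, this is impossible for every
non-integral $\gamma$. If arbitrary nonlocal dependence on $g$ is allowed,
it is possible if and only if $2\gamma$ is not one of the numbers
$n+2,n+4,n+6,\ldots$.

For differential operators the situation is well understood. Graham,
Jenne, Mason and Sparling \cite{GJMS} constructed natural operators
satisfying \eqref{cov} for all $\gamma\in\N=\{1,2,\ldots\}$ if $n$ is odd,
and for $\gamma\in\N$ with $\gamma\leq n/2$ if $n$ is even. Graham
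\cite{G} proved that there is none for $n=4$ and $\gamma=3$, and Gover and
Hirachi \cite{GH} proved that there is none whenever $n$ is even and
$\gamma>n/2$. These nonexistence proofs depend on the coefficients being
polynomials in the curvature and its derivatives. They give no information
about nonlocal operators or about odd dimensions.

There have been two approaches to general $\gamma$. Peterson \cite{P}
works with symbols given by local formulae, which can specify an operator
only modulo smoothing operators. Graham and Zworski \cite{GZ} use the
scattering matrix of an asymptotically Einstein metric with conformal
infinity $[g]$. Their operators satisfy \eqref{cov} exactly and have been
widely used in geometric analysis (see \cite{CG}), but they depend on the
choice of the interior metric. Gonz\'alez, Mazzeo and Sire
\cite[Introduction]{GMS} raised the question whether the smoothing
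operators in Peterson's approach can be chosen so as to make \eqref{cov}
exact. We understand this to ask for a choice which, like the operators of
\cite{GJMS}, commutes with diffeomorphisms and varies smoothly with the
metric. Some such requirement is needed, since otherwise one can simply
single out a metric in each conformal class; see \S\ref{backg}.

In \S\ref{symb} we show that the answer is no, for every non-integral
$\gamma$ and every $n\geq3$. At the round sphere, exact covariance
determines how the Schwartz kernel of $P_g$ responds to a change of the
metric made far away, and this response is unbounded near the diagonal.
The formula which we obtain for it is familiar in conformal field theory
as the three-point function of the energy-momentum tensor and two scalar
fields \cite{OP}.

In \S\ref{global} we drop all locality assumptions, and do not even
require the operators to be pseudodifferential. When $2\gamma=n+2j$ with
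$j\in\N$, the null space of the operator on the sphere is a nontrivial
finite dimensional representation of the M\"obius group. A trace
computation on this space shows that the operator has no covariant
deformation, even to first order. This extends the theorem of
Gover and Hirachi to nonlocal operators and to odd dimensions, and gives a
short new proof of it. For all other orders we construct the operators,
using \cite{GJMS} and powers of the Green function of the conformal
Laplacian. Such powers were used as covariant integral kernels by Han and
Zhu \cite{HZ}.

Both nonexistence arguments concern the first variation of $P_g$ in the
metric. In physical terms this is an energy-momentum tensor. For
computations of it in flat space, and for the appearance of the
obstruction of \cite{G}, \cite{GH} as a pole in the dimension, see
\cite{SVZ}, \cite{FT}.

\section{Background}\label{backg}

Here we recall the operators on the round sphere, formulate the problem,
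and linearize it. Throughout, $n\geq3$ and $\gamma>0$, and we write
$$
w=\gamma-n/2,\qquad s=\gamma+n/2.
$$
Let $S\subset\R^{n+1}$ be the unit sphere with its round metric $g_0$, and
let $E_k$ be the space of spherical harmonics of degree $k$. Integrals,
inner products and divergences on $S$ refer to $g_0$ unless otherwise
indicated. The Lie algebra of conformal vector fields of $g_0$ is denoted
by $\fg$.

The following facts are classical; see \cite{B}. Set
$$
\mu_k(\zeta)=\frac{\Gamma(k+n/2+\zeta)}{\Gamma(k+n/2-\zeta)},\qquad
c_\zeta=\frac{4^\zeta\,\Gamma(n/2+\zeta)}{\pi^{n/2}\,\Gamma(-\zeta)}.
$$
For $-n/2<\Re\zeta<0$, the integral operator with kernel
$c_\zeta|x-y|^{-n-2\zeta}$ acts on $E_k$ by $\mu_k(\zeta)$. Here $|x-y|$
is the distance in $\R^{n+1}$. The operator $P$ which acts on $E_k$ by
$\mu_k(\gamma)$ is the fractional Laplacian of the sphere. Up to a
constant factor, it is the only continuous operator from densities of
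weight $w$ to densities of weight $-s$ which commutes with M\"obius
transformations. By analytic continuation, its Schwartz kernel off the
diagonal is
\begin{equation}\label{kappa}
\kappa(x,y)=c_\gamma|x-y|^{-2s}.
\end{equation}
Note that $c_\gamma\neq0$ if $\gamma\notin\N$.

\begin{definition}\label{family}
Let $\cU$ be a set of metrics on $S$ which is open in the $\CI$ topology,
contains $g_0$, and is invariant under diffeomorphisms and conformal
rescalings. A {\em covariant family} of order $2\gamma$ on $\cU$ assigns
to each $g\in\cU$ a continuous linear operator $P_g$ on $\CI(S)$, with
$P_{g_0}=P$, so that the forms $B_g(f_1,f_2)=\int f_2P_gf_1\,dv_g$ have
the following properties.
\begin{enumerate}
\item[(i)] $B_{\phi^*g}(\phi^*f_1,\phi^*f_2)=B_g(f_1,f_2)$ for every
diffeomorphism $\phi$.
\item[(ii)] $B_{e^{2\Up}g}(e^{w\Up}f_1,e^{w\Up}f_2)=B_g(f_1,f_2)$ for
every $\Up\in\CI(S)$.
\item[(iii)] There is a continuous trilinear form $A$ such that, for every
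smooth curve $g_t$ of metrics through $g_0$,
$$
\pa_t|_{t=0}B_{g_t}(f_1,f_2)=A(h;f_1,f_2),\qquad
h=g_0^{-1}\pa_t|_{t=0}\,g_t .
$$
\end{enumerate}
\end{definition}

Condition (ii) is \eqref{cov}. Condition (iii) asks for one derivative, at
the round metric only. It holds if the family is {\em smooth}, meaning
that $(t,x)\mapsto (P_{g_t}f_t)(x)$ is smooth for all smooth curves $g_t$
and $f_t$. This follows from two general facts about Fr\'echet spaces
\cite[Chapter I]{KM}. A map which takes smooth curves to smooth curves is
continuous and has a derivative which satisfies the chain rule and has the
same property. Also, a multilinear map with this property is continuous.

Any construction on all closed Riemannian $n$-manifolds which is natural,
covariant and smooth, and has principal part $\Delta^\gamma$, restricts to
a covariant family. Thus nonexistence on $S$ rules out every such
construction.

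Condition (iii) cannot simply be omitted. By the theorem of
Lelong-Ferrand \cite{LF}, a conformal class which is not equivalent to
that of $g_0$ contains a metric invariant under its whole conformal group.
Choose one such metric $g$ for each equivalence class of conformal
structures, set $P_g=\Delta_g^\gamma$, and extend by (i) and (ii). The
result satisfies (i) and (ii) for any $\gamma$, but it is entirely
arbitrary.

We regard variations $h$ of the metric as fields of symmetric
endomorphisms of $TS$, and denote by $\cH$ the space of trace-free ones.
M\"obius transformations act on $\cH$ by pullback, and $Y\in\fg$ acts by
the Lie derivative $\cL_Y$. For a vector field $X$, put
$$
KX=g_0^{-1}\cL_Xg_0-\tfrac2n(\dv X)I\in\cH,\qquad
L_Xf=Xf-\tfrac wn(\dv X)f .
$$
Then $[L_X,L_{X'}]=L_{[X,X']}$ and $\ker K=\fg$. Since $K$ depends only on
the conformal class, $\cL_YKX=K[Y,X]$ for $Y\in\fg$. Write $B=B_{g_0}$.

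\begin{proposition}\label{linear}
For any covariant family, the forms $A$ and $B$ are invariant under
M\"obius transformations $\phi$, acting by $h\mapsto\phi^*h$ and
$f\mapsto e^{-w\Up}\phi^*f$, where $\phi^*g_0=e^{2\Up}g_0$. For $Y\in\fg$,
\begin{equation}\label{equiv}
A(\cL_Yh;f_1,f_2)+A(h;L_Yf_1,f_2)+A(h;f_1,L_Yf_2)=0,
\end{equation}
and for every vector field $X$,
\begin{equation}\label{gauge}
A(KX;f_1,f_2)=-B(L_Xf_1,f_2)-B(f_1,L_Xf_2).
\end{equation}
\end{proposition}

\begin{proof}
The map $g\mapsto e^{-2\Up}\phi^*g$ takes the curve $g_0(I+th)$ to the
curve $g_0(I+t\phi^*h)$. Together with (i)--(iii) this gives the first
statement, and \eqref{equiv} is its infinitesimal form.

If $\phi_t$ is the flow of $X$, then (i) and (ii) give
\begin{align*}
B_{\phi_t^*g_0}(f_1,f_2)&=B(\phi_{-t}^*f_1,\phi_{-t}^*f_2),\\
B_{e^{2t\Up}g_0}(f_1,f_2)&=B(e^{-tw\Up}f_1,e^{-tw\Up}f_2).
\end{align*}
Take $\Up=\frac1n\dv X$, differentiate at $t=0$, and subtract to obtain
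\eqref{gauge}.
\end{proof}

\section{Symbol Considerations}\label{symb}

We say that a covariant family has {\em local symbol} if it satisfies two
further conditions. First, for each smooth curve $g_t$, the operators
$P_{g_t}$ form a smooth family of classical pseudodifferential operators.
As usual, this includes the requirement that the symbol expansion can be
differentiated in $t$ term by term. Second, if $g=g'$ on an open set $O$,
then $P_g$ and $P_{g'}$ have the same symbol expansion over $O$. A
locally defined symbol, completed by a smoothly varying choice of
smoothing operators, has both properties.

Given a covariant family and $h\in\cH$, let $a_h$ be the distribution on
$S\times S$ defined by $\langle a_h,f_1\otimes f_2\rangle=A(h;f_1,f_2)$.
Fix $p\in S$, and identify $S\setminus\{p\}$ with $\R^n$ by a
stereographic coordinate $z$. In this coordinate an element of $\cH$ is a
function with values in the trace-free symmetric matrices.

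\begin{theorem}\label{nolocal}
Suppose that $\gamma\notin\N$, and consider any covariant family of order
$2\gamma$. Then $a_h$ is smooth off the diagonal for all $h\in\cH$. If $h$
vanishes near $p$ and near $x\in\R^n$, then
\begin{equation}\label{threepoint}
\frac{a_h(x,p)}{\kappa(x,p)}
=-\frac{ns}{2(n-1)|S^{n-1}|}
\int_{\R^n}\frac{(z-x)\cdot h(z)(z-x)}{|z-x|^{n+2}}\,dz,
\end{equation}
where the integrand is formed with the Euclidean structure of $\R^n$.
Consequently, no covariant family of order $2\gamma$ has local symbol.
\end{theorem}

\begin{proof}
For a vector field $X$ on $S$, define an operator on $S\times S$ by
$$
D_X=X_x+X_y+\tfrac sn\bigl(\dv X(x)+\dv X(y)\bigr),
$$
where the subscript indicates the variable in which $X$ acts. Since
$n+w=s$, equations \eqref{equiv} and \eqref{gauge} say that, off the
diagonal,
\begin{equation}\label{kernels}
a_{\cL_Yh}=D_Ya_h\quad(Y\in\fg),\qquad a_{KX}=D_X\kappa .
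\end{equation}

By continuity, $|A(h;f_1,f_2)|$ is bounded by a multiple of the product of
the $C^N$ norms of its arguments for some $N$. Expansion in spherical
harmonics shows that $h\mapsto a_h$ is continuous from $\cH$ to a fixed
Sobolev space $H^{-m}(S\times S)$. By \eqref{equiv}, so is
$h\mapsto D_{Y_1}\cdots D_{Y_l}a_h$ for any $Y_1,\ldots,Y_l\in\fg$. The
M\"obius group is transitive on pairs of distinct points, so the vector
fields $Y_x+Y_y$ span the tangent space off the diagonal. There, all
derivatives of $a_h$ are thus locally in $H^{-m}$. It follows that $a_h$
is smooth off the diagonal, and that its value at each such point is
continuous in $h$.

Put $\ell_h=a_h/\kappa$. The numerator and denominator transform by the
same conformal factors, so
\begin{equation}\label{ell}
\ell_{\phi^*h}(x,y)=\ell_h(\phi(x),\phi(y))
\end{equation}
for M\"obius transformations $\phi$. In particular, the distribution
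$h\mapsto\ell_h(0,p)$ is invariant under the orthogonal transformations
and dilations of $\R^n$. These act transitively on $\R^n\setminus\{0\}$,
so on this set the distribution has the form
$\int\tr(Th)|z|^{-n}dz$ with $T$ smooth, symmetric, trace-free and
invariant. Since $T(z)$ commutes with the copy of $O(n-1)$ fixing $z$, it
is a constant multiple of $|z|^{-2}zz^{t}-I/n$. Hence there is a constant
$b$ such that
\begin{equation}\label{b}
\ell_h(0,p)=b\int_{\R^n}\frac{z\cdot h(z)z}{|z|^{n+2}}\,dz
\end{equation}
whenever $h$ vanishes near $0$ and $p$.

To find $b$, take $X=\chi(|z|)\,z\cdot\pa_z$, where $\chi$ has compact
support and equals $1$ near $0$. Then
$$
KX=2|z|\chi'(|z|)\bigl(|z|^{-2}zz^t-I/n\bigr),
$$
which vanishes near $0$ and $p$. For $h=KX$ the right side of \eqref{b} is
$-2b(n-1)|S^{n-1}|/n$. On the other hand, $X$ vanishes at $0$ and at $p$,
and its divergences at these points are $n$ and $0$. So the left side
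equals $s$ by \eqref{kernels}. This proves \eqref{threepoint} for $x=0$.
The general case follows from \eqref{ell} applied to a translation.

Now choose $h\in\cH$ vanishing on a neighborhood $O$ of $p$, and a unit
vector $\theta\in\R^n$, such that
$\int\theta\cdot h(z)\theta\,dz\neq0$. Let $x=\lambda\theta$ with
$\lambda\to\infty$. The right side of \eqref{threepoint} is asymptotic to
a nonzero multiple of $\lambda^{-n}$. The distance in $\R^{n+1}$ from $x$
to $p$ is $2(1+\lambda^2)^{-1/2}$, so by \eqref{kappa},
\begin{equation}\label{blowup}
a_h(\lambda\theta,p)\sim c\,\lambda^{2\gamma},\qquad c\neq0.
\end{equation}
Thus $a_h$ is unbounded in every neighborhood of $(p,p)$.

Suppose the family had local symbol. The metrics $g_t=g_0(I+th)$ agree on
$O$, so the symbol expansion of $\pa_t|_{t=0}P_{g_t}$ would vanish over
$O$, and its kernel would be smooth on $O\times O$. Since $h$ is
trace-free, this kernel is $a_h$, contradicting \eqref{blowup}.
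\end{proof}

The rate of growth in \eqref{blowup} is that of the kernel of an operator
of order $2\gamma-n$. So the dependence on distant parts of the metric
must appear no more than $n$ orders below the principal symbol.

\section{Global Considerations}\label{global}

We now allow $P_g$ to depend on the metric in any way consistent with
Definition~\ref{family}.

\begin{theorem}\label{main}
Let $n\geq3$ and $\gamma>0$. A covariant family of order $2\gamma$ exists,
on some $\cU$, if and only if $\gamma-n/2\notin\N$. When one exists, there
is a smooth one.
\end{theorem}

We treat nonexistence first. Suppose that $w=j\in\N$ and that a covariant
family is given. The eigenvalue
$\mu_k(\gamma)=\Gamma(k+n+j)/\Gamma(k-j)$ is a polynomial in $k$ which
vanishes for $0\leq k\leq j$ and is positive for $k>j$. So the null space
of $P$ on distributions is
$$
V=E_0\oplus\cdots\oplus E_j ,
$$
and its range consists of the distributions annihilating $V$. By
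Proposition~\ref{linear}, $V$ is preserved by the M\"obius group and by
$L_Y$ for $Y\in\fg$. Let $\Pi$ be the orthogonal projection onto $V$.

We shall twice use the following fact. A finite dimensional,
rotation-invariant space of distributional tensor fields on $S$ consists
of smooth fields. Indeed, it is annihilated by a nonzero polynomial in the
Casimir operator of the rotation group, and this operator is elliptic.

\begin{lemma}\label{vanish}
$A(h;v_1,v_2)=0$ for all $h\in\cH$ and $v_1,v_2\in V$.
\end{lemma}

\begin{proof}
The functionals $h\mapsto A(h;v_1,v_2)$ span a finite dimensional space
which is invariant under the M\"obius group. Each element of it is
therefore of the form $\int_S\tr(Th)$ with $T\in\cH$. In the stereographic
coordinate this is $\int_{\R^n}\tr(T'h)\,dz$, with
$T'=2^n(1+|z|^2)^{-n}T$. The functions $T'$ form a finite dimensional
subspace of $L^2$ which is invariant under translations. If it were
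nonzero, its complexification would contain a common eigenvector of the
translations. These are unitary, so the pointwise norm of such an
eigenvector would be constant, which is impossible in $L^2(\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: nonexistence]
By Lemma~\ref{vanish}, for $h\in\cH$ and $v\in V$ there is a unique
distribution $\Phi(h)v$ such that $\Pi\Phi(h)v=0$ and
$$
B(\Phi(h)v,f)=-A(h;v,f)\qquad\text{for all }f\in\CI(S).
$$
It is linear in $h$ and in $v$, continuous in $h$, and equivariant under
$O(n+1)$. Since $B(v,\cdot)=0$, equation \eqref{gauge} gives
\begin{equation}\label{PhiK}
\Phi(KX)=(1-\Pi)L_X\quad\text{on }V.
\end{equation}
For $Y\in\fg$, define an operator on $V$ by
\begin{equation}\label{C}
C(Y,h)=L_Y\Phi(h)-\Phi(h)L_Y-\Phi(\cL_Yh).
\end{equation}
The invariance of $B$ gives $B(L_Y\Phi(h)v,f)=A(h;v,L_Yf)$. Thus
$B(C(Y,h)v,f)$ is the left side of \eqref{equiv}, and so vanishes. Hence
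$C(Y,h)$ maps $V$ to $V$. Applying $\Pi$ to \eqref{C}, we find that
\begin{equation}\label{CPi}
C(Y,h)=\Pi L_Y\Phi(h).
\end{equation}
In particular $C(Y,h)=0$ if $Y$ is a Killing field, for then $L_Y$
commutes with $\Pi$.

Formula \eqref{C} expresses $C(Y,\cdot)$ as the result of applying $Y$ to
$\Phi$ in the natural representation of $\fg$ on bilinear maps. Therefore
\begin{equation}\label{cocycle}
\begin{split}
C([Y,Y'],h)={}&[L_Y,C(Y',h)]-C(Y',\cL_Yh)\\
&-[L_{Y'},C(Y,h)]+C(Y,\cL_{Y'}h).
\end{split}
\end{equation}

For $a\in\R^{n+1}$, let $Y_a\in\fg$ be the gradient of the function
$x\mapsto a\cdot x$ on $S$. We claim that there is a constant $\alpha$
such that
\begin{equation}\label{alpha}
\tr_V\bigl(C(Y_a,h)L_R\bigr)=\alpha\int_S\langle hY_a,R\rangle
\end{equation}
for all $a$, all Killing fields $R$ and all $h\in\cH$. The left side is an
$O(n+1)$-equivariant bilinear function of $(a,R)$ with values in the
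continuous functionals on $\cH$. So it equals $\int\tr(T(a,R)h)$ with
$T(a,R)\in\cH$. Evaluation at $x\in S$ gives an $O(n)$-equivariant
bilinear map
$$
(\R\oplus T_xS)\times(T_xS\oplus\Lambda^2T_xS)
\longrightarrow S^2_0T_xS
$$
into the trace-free symmetric tensors. Here the components of $a$ and $R$
in $T_xS$ are $Y_a(x)$ and $R(x)$. Since $-I\in O(n)$, the map vanishes on
$\R\times T_xS$ and on $T_xS\times\Lambda^2T_xS$. It vanishes on
$\R\times\Lambda^2T_xS$ because $\Lambda^2$ and $S_0^2$ have no common
component. On $T_xS\times T_xS$ it is a multiple of the trace-free
symmetric product, and by equivariance the multiple is independent of $x$.
This proves \eqref{alpha}.

We evaluate $\alpha$ in two ways. Let $Y_i$ be the gradient of the
coordinate function $x_i$, and let $R_{ik}=x_i\pa_k-x_k\pa_i$. Since
$\nabla Y_i=-x_iI$, we have
$$
\dv Y_i=-nx_i,\qquad [Y_1,Y_2]=x_1Y_2-x_2Y_1=R_{12}.
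$$
As $n\geq3$, we may take $R=R_{34}$, which commutes with $Y_1$ and $Y_2$.
For any endomorphism $F$ of $V$ we then have
\begin{equation}\label{trace}
\tr_V\bigl([L_{Y_i},F]L_R\bigr)=0,\qquad i=1,2.
\end{equation}

First take $Y=Y_1$ and $Y'=Y_2$ in \eqref{cocycle}. The left side vanishes
because $R_{12}$ is a Killing field. Composing with $L_R$ and taking the
trace gives
\begin{equation}\label{first}
\alpha\int_S\bigl\langle(\cL_{Y_1}h)Y_2-(\cL_{Y_2}h)Y_1,R\bigr\rangle=0 .
\end{equation}
Now $\cL_{Y_1}g_0=-2x_1g_0$, so
$$
Y_1\langle hY_2,R\rangle=-2x_1\langle hY_2,R\rangle
+\langle(\cL_{Y_1}h)Y_2,R\rangle+\langle hR_{12},R\rangle .
$$
The integral of the left side is $n\int x_1\langle hY_2,R\rangle$, and
therefore
$$
\int_S\langle(\cL_{Y_1}h)Y_2,R\rangle
=\int_S\bigl\langle h\bigl((n+2)x_1Y_2-R_{12}\bigr),R\bigr\rangle .
$$
Subtracting the same formula with the indices $1$ and $2$ interchanged, we
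see that \eqref{first} reads
$$
n\alpha\int_S\langle hR_{12},R_{34}\rangle=0 .
$$
The fields $R_{12}$ and $R_{34}$ are orthogonal, so their symmetric
product is an element of $\cH$, and it is not identically zero. Taking it
for $h$ shows that $\alpha=0$.

Next take $h=KX$. By \eqref{PhiK}, \eqref{CPi} and the invariance of $V$,
\begin{align*}
C(Y_1,KX)&=\Pi L_{Y_1}L_X-L_{Y_1}\Pi L_X\\
&=\Pi L_{[Y_1,X]}-[L_{Y_1},\Pi L_X]
\end{align*}
as endomorphisms of $V$. Choose $X=x_1R$, so that $[Y_1,X]=(1-x_1^2)R$.
This field and $R$ are both divergence-free. If $\{v_i\}$ is an
orthonormal basis of $V$, then \eqref{trace} and an integration by parts
give
\begin{align*}
\tr_V\bigl(C(Y_1,KX)L_R\bigr)&=\sum_i\int_S(1-x_1^2)\,v_i\,R(Rv_i)\\
&=-\sum_i\int_S(1-x_1^2)(Rv_i)^2 .
\end{align*}
Since $j\geq1$, the space $V$ contains $x_3$, which is not annihilated by
$R$. So this trace is negative, and $\alpha\neq0$ by \eqref{alpha}. This
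contradiction shows that no covariant family exists.
\end{proof}

A natural conformally covariant differential operator with principal part
$\Delta^\gamma$ defines a smooth covariant family. For $n$ even, the
argument above therefore contains the Riemannian case of the theorem of
\cite{GH}.

The construction for the remaining orders is not special to the sphere.
Let $(M,g)$ be a closed connected $n$-manifold whose conformal Laplacian
$\Box_g$ is positive. Let $G>0$ be its Green function, normalized to be
asymptotic to $r^{2-n}$, where $r$ is the distance function. Set
$\rho=G^{-1/(n-2)}$. For the metric $e^{2\Up}g$ this function becomes
\begin{equation}\label{rho}
\hat\rho(x,y)=e^{(\Up(x)+\Up(y))/2}\rho(x,y),
\end{equation}
and for the round sphere it is $|x-y|$.

Hadamard's construction \cite{H} shows that near the diagonal
\begin{equation}\label{Had}
G=r^{2-n}U+\Lambda W,\qquad
\Lambda=\begin{cases}1&n\text{ odd},\\ \log r&n\text{ even},\end{cases}
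\end{equation}
where $U$ and $W$ are smooth and $U=1$ on the diagonal. Along a smooth
curve $g_t$, the functions $U$ and $W$ can be taken smooth in $(t,x,y)$.
Indeed, the Hadamard coefficients solve transport equations along
geodesics and so are smooth in $t$. Summing them by Borel's lemma, with
$t$ as a parameter, gives a parametrix of the form \eqref{Had} whose error
is smooth in $(t,x,y)$. The difference between $G$ and this parametrix is
obtained by applying $\Box_{g_t}^{-1}$ to the error, so it too is smooth
in $(t,x,y)$.

\begin{proposition}\label{powers}
For $f\in\CI(M)$, the integral
$$
I_g^\zeta f(x)=\int_M\rho(x,y)^{-n-2\zeta}f(y)\,dv_g(y),\qquad\Re\zeta<0,
$$
extends meromorphically in $\zeta$, with values in $\CI(M)$. Its poles lie
in $\N_0=\N\cup\{0\}$ if $n$ is even, and in $\N_0\cup(n/2-1+\N_0)$ if $n$
is odd. For $\zeta$ outside this set, $I_g^\zeta$ commutes with
diffeomorphisms, satisfies \eqref{cov} with $\gamma=\zeta$, and is smooth
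in $g$.
\end{proposition}

\begin{proof}
Split the integral by a cutoff function $\chi(r)$ with small support which
equals $1$ near $r=0$. The part away from the diagonal is entire in
$\zeta$. In the other part use polar coordinates $y=\exp_x(r\theta)$. With
$\beta=(n+2\zeta)/(n-2)$, formula \eqref{Had} gives
$$
\rho^{-n-2\zeta}
=r^{-n-2\zeta}\,U^\beta\bigl(1+r^{n-2}\Lambda W/U\bigr)^\beta .
$$
Expand the last factor by the binomial theorem. The $l$-th term of the
expansion of $\rho^{-n-2\zeta}$ is $r^{-n-2\zeta+l(n-2)}\Lambda^l$ times a
smooth function of $(x,y)$. The integral over $\theta$ of a smooth
function of $r\theta$ is smooth and even in $r$. So for any $N$, this part
of the integral is a finite sum of terms
$$
F(x,\zeta)\int_0^\infty\chi(r)\,r^{l(n-2)+2i-2\zeta-1}\Lambda^l\,dr,
\qquad l,i\in\N_0,
$$
with $F$ smooth in $x$ and entire in $\zeta$, plus a remainder which is
holomorphic for $\Re\zeta<N$. The displayed integral continues with a pole
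only at $2\zeta=l(n-2)+2i$. This gives the stated set of poles.

For smooth curves $g_t$ and $f_t$, the coefficients $F$ are smooth in
$(t,x)$, and the remainder estimates hold for all derivatives in $(t,x)$
at fixed $r$. This proves smoothness in $g$. The two invariance properties
hold for $\Re\zeta<0$, by the naturality of $\rho$ and by \eqref{rho}, and
they persist under continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: existence]
Suppose that $\gamma-n/2\notin\N$. If $\gamma\in\N$, then either $n$ is
odd or $\gamma\leq n/2$, and we take the operator of \cite{GJMS}. If
$\gamma$ lies outside the set of possible poles in
Proposition~\ref{powers}, we take $P_g=c_\gamma I_g^\gamma$ on the set of
metrics with $\Box_g>0$. Then $P_{g_0}=P$ by analytic continuation of the
eigenvalues. There remain only the two values $\gamma=n/2-1$ and
$\gamma=n/2$, with $n$ odd.

For $\gamma=n/2-1$, let $J_g$ be the operator with kernel
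$c_{-\gamma}\rho^{-2}$. It satisfies \eqref{cov} with $-\gamma$ in place
of $\gamma$, and $J_{g_0}=P^{-1}$.

For $\gamma=n/2$, the corresponding power of $\rho$ is the constant $1$.
We replace it by its derivative in the parameter, as is done with the
Poisson operator in \cite{FG}. Thus we let $J_g$ have kernel
$$
\lim_{\zeta\to-n/2}c_\zeta\bigl(\rho^{-n-2\zeta}-1\bigr)
=-\frac{2\log\rho}{(4\pi)^{n/2}\Gamma(n/2)} .
$$
For $k\geq1$, the operator $J_{g_0}$ acts on $E_k$ by
$\mu_k(-n/2)=\mu_k(n/2)^{-1}$, and it preserves $E_0$.

Since $n$ is odd, \eqref{Had} shows that $\rho/r$ is smooth in polar
coordinates up to $r=0$, where it equals $1$. It follows (see
\cite[Chapter 7, \S2]{T}) that in both cases $J_g$ is a classical
pseudodifferential operator of order $-2\gamma$, with the same principal
symbol as the corresponding Euclidean convolution. It is thus elliptic. It
is also self-adjoint, and it varies smoothly along smooth curves of
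metrics as an operator from $H^m$ to $H^{m+2\gamma}$, for every $m$.

If $\gamma=n/2-1$, let $\cU$ be the set of metrics with $\Box_g>0$ for
which $J_g$ is invertible. This set is open and invariant and contains
$g_0$, and $P_g=J_g^{-1}$ is a smooth covariant family on it.

If $\gamma=n/2$, consider instead the map
\begin{equation}\label{border}
(u,a)\longmapsto\Bigl(J_gu+a,\ \int u\,dv_g\Bigr)
\end{equation}
from $H^m\oplus\R$ to $H^{m+n}\oplus\R$. It is Fredholm of index zero, and
it is invertible for $g=g_0$. Let $\cU$ be the open set of metrics with
$\Box_g>0$ for which it is invertible, and define $P_gf=u$, where $(u,a)$
is the preimage of $(f,0)$. This family is natural and smooth, and
$P_{g_0}=P$. Finally, let $\hat g=e^{2\Up}g$ and $\hat u=e^{-n\Up}u$. If
$\int u\,dv_g=0$, then $\int\hat u\,dv_{\hat g}=0$, and \eqref{rho} shows
that $J_{\hat g}\hat u-J_gu$ is constant. So injectivity of \eqref{border}
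is a conformally invariant condition, and $P_{\hat g}=e^{-n\Up}P_g$, which
is \eqref{cov}.
\end{proof}

Theorem~\ref{nolocal} excludes local symbols for non-integral $\gamma$,
and Theorem~\ref{main} excludes the integers $\gamma>n/2$ when $n$ is
even. Together with \cite{GJMS}, this gives the following.

\begin{corollary}
Let $n\geq3$ and $\gamma>0$. A covariant family of order $2\gamma$ with
local symbol exists if and only if $\gamma\in\N$ and either $n$ is odd or
$\gamma\leq n/2$.
\end{corollary}

\end{document}
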